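# A two-derivative origin for constrained superfields

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which models of constrained chiral superfields are tree-level decoupling limits of ordinary two-derivative theories, with linear supersymmetry and no ghosts. We allow constraints on scalars, fermions and auxiliary fields, in global supersymmetry and in supergravity. Such an origin exists if and only if the scalar potential is nowhere smaller than the standard potential of the matter multiplets alone. We give the parent theory explicitly and prove that its limit reproduces the complete constrained action. In particular, the orthogonal constraint requires no higher-derivative operator. For one field the criterion is the known causality bound, which is therefore also sufficient. For several fields it is stronger than subluminality of the cosmological gravitino sound speed.

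## 1 Introduction

When superpartners are too heavy to be produced, supersymmetry acts nonlinearly on the remaining fields [1, 2]. A convenient description uses a goldstino superfield obeying $X^2=0$ [3, 4], together with constraints on the matter multiplets. The orthogonal constraint $X(\Phi-\bar\Phi)=0$, which leaves a single real scalar, has been widely applied to inflation [5, 6].

Dall'Agata, Dudas and Farakos [7] showed that the known constraints are combinations of conditions $X\bar XQ=0$, each of which eliminates one component. They obtained each condition from the divergent part of the field equations of an operator with a large coefficient. For the fermion and the auxiliary field of a chiral multiplet these operators contain superspace derivatives, and the authors warned that the underlying theory may have ghosts.

Several alternatives have been proposed. Lagrange multiplier superfields without kinetic terms impose the constraints directly [8]. Large terms in the Kähler potential were considered in [5, 9], where [9] requires each of them to vanish. We will see that integrating out the heavy fields of that model does not in general remove the auxiliary field. A Dirac gaugino mass operator gives the constraint for an axion multiplet, but leaves a gauge boson light [10].

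The question became more pressing when orthogonal models were found to allow a vanishing [11] or superluminal [12] gravitino sound speed. Bonnefoy, Casagrande and Dudas [13] related the resulting causality bound to the positivity of goldstino amplitudes. They gave evidence that constraints on propagating fields have a two-derivative origin. They also argued that constraints on auxiliary fields do not, except possibly for restricted forms of the couplings (see also [12, 14]).

Here we answer the question at tree level for general chiral multiplets. The main idea is to let an off-diagonal entry of the Kähler metric be a heavy scalar. This scalar relaxes an auxiliary field to zero, and the only issue is whether the metric is still positive at its minimum. The resulting criterion is
$$V\geq V_0 ,$$
where $V$ is the potential of the constrained model and $V_0$ is the usual F-term potential computed without $X$ and without constraints on the auxiliary fields. When the inequality holds we construct a ghost-free origin, and when it fails we show that no choice of heavy chiral or vector multiplets provides one.

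## 2 General constrained models and their origin

We follow the conventions of [15], with $M_P=1$. The chiral superfields $\Phi^I=(X,\Phi^i)$, $i=1,\dots,n$, have components $(x,G,F)$ and $(\phi^i,\chi^i,F^i)$. Their lagrangian is
$$e^{-1}\mathcal L=[\Omega]_D+\big([W]_F+\text{c.c.}\big),\qquad \Omega=-3e^{-K/3}. \tag{1}$$
The brackets are the invariants of old minimal supergravity, normalized by $[X\bar X]_D=|F|^2+\dots$ and $[X]_F=F+\dots$. We write
$$m=e^{K/2}W,\qquad \ell_I=e^{K/2}D_IW .$$

We treat global supersymmetry at the same time. In that case $\Omega=K$, and the supergravity multiplet is kept as an external source, which can be set to its flat value at the end. The global formulas follow by dropping the exponentials of $K$, the Kähler connection in derivatives of $W$ and $m$, and the terms $3|m|^2$.

A *constrained model* is (1) together with
$$X^2=0,\qquad X\bar X\,q^r=0,\qquad X\bar X\,\mathcal D_\alpha\Phi^p=0,\qquad X\bar X\,\mathcal D^2\Phi^a=0 . \tag{2}$$
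The $q^r$ are any subset of the superfields $\mathrm{Re}\,\Phi^i$ and $\mathrm{Im}\,\Phi^i$. The labels $p$ and $a$ run over any two subsets of $\{1,\dots,n\}$, which may overlap. We assume that each $\Phi^i$ keeps at least one propagating component. The constraints $X\Phi=0$, $X\bar{\mathcal D}_{\dot\alpha}\bar\Phi=0$ and $X(\Phi-\bar\Phi)=0$ are special cases [7].

For $F\neq0$, a local supersymmetry transformation sets $G=0$. In the global case the goldstino then reappears in the transformed sources. In this gauge $X^2=0$ means $x=0$, and the first non-zero component of $X\bar X$ is the one with four spinor derivatives, proportional to $|F|^2$. Hence $X\bar XQ=0$ is equivalent to $Q|=0$, and (2) becomes
$$x=q^r=\chi^p=F^a=0 . \tag{3}$$

In the component form of (1), the fields $F^I$ and the supergravity auxiliary scalar $M$ couple only to scalars and to bilinears $\chi\chi$ [15]. Eliminating $M$, passing to the Einstein frame and rescaling $F^I$ by $e^{K/6}$, one finds
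$$-V=K_{I\bar J}F^I\bar F^{\bar J}+\big(\ell_IF^I+\text{c.c.}\big)+3|m|^2 . \tag{4}$$
The potential of the constrained model follows by setting $F^a=0$ and extremizing over the other auxiliary fields.

We work in a domain $\mathcal N$ of the locus $x=q^r=0$ where $K_{I\bar J}$ is positive and the extremum has $F\ne0$. Let $\kappa_{i\bar j}=K_{i\bar j}$ be the matter block of the metric and $\kappa^{i\bar j}$ its inverse, and define
$$V_0=\kappa^{i\bar j}\ell_i\bar\ell_{\bar j}-3|m|^2 . \tag{5}$$

By a *parent* we mean a standard two-derivative theory of unconstrained chiral multiplets, possibly with massive vector multiplets. In a gauge where one combination of the spin-1/2 fields vanishes, its fields are split into light and heavy ones. The light scalars parametrize a valley of the potential. Along the valley we require positive kinetic matrices, positive squared masses for the heavy bosons, and an invertible mass matrix for the heavy fermions. Solving the heavy field equations as a series in derivatives and light fermions gives the tree-level effective lagrangian, which in supergravity we take in the Einstein frame.

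We say that a constrained model has a *two-derivative origin* if, on every compact region of $\mathcal N$, there is a sequence of parents whose heavy masses diverge and whose effective lagrangians tend to that of the model, up to total derivatives. Convergence means that each coefficient function converges uniformly, together with its derivatives. Our result is the following.

**A constrained model has a two-derivative origin if and only if**
$$V\geq V_0\quad\text{on }\mathcal N. \tag{6}$$
**The condition is automatic when no auxiliary field is constrained.**

We prove necessity in Appendix B, and now turn to the construction. Add a chiral superfield $U^p$ for each fermion to be removed, and two chiral superfields $Y^a,Z^a$ for each auxiliary field. Set
$$B^p=\Phi^p-\bar U^p,\qquad C^a=\Phi^a-\bar Y^a .$$
With all superfields unconstrained, including $X$, and with sums over $r,p,a$ understood, we take
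$$\begin{aligned}
\Omega_\epsilon={}&\Omega-\epsilon^{-26}|X|^4-\epsilon^{-6}|X|^2\big(q^rq^r+|B^p|^2+|C^a|^2\big)\\
&+\epsilon^{2}|U^p|^2+\epsilon^{-1}(X+\bar X)|B^p|^2\\
&+\epsilon^{6}\big(|Y^a|^2+|Z^a|^2\big)+\big(XZ^a\bar C^a+\text{c.c.}\big),\\[1mm]
W_\epsilon={}&W+\epsilon^4Y^aZ^a .
\end{aligned} \tag{7}$$
No superspace derivative appears.

The first line contains scalar mass operators of the familiar type [4, 7]. The sgoldstino is made by far the heaviest field, which avoids the modified constraints found in [16]. The second line pairs $\chi^p$ with the fermion of $U^p$, and is a Dirac version of the cubic operator of [5, 9]. The third line removes the auxiliary fields. The exponents are chosen to make the estimates simple and are not optimal.

In the gauge $G=0$, we rescale the components as
$$\begin{gathered}
x=\epsilon^{13}\hat x,\qquad (q,B,C)|=\epsilon^3(\hat q,\hat B,\hat C),\qquad \chi^p=\epsilon\,\hat\chi^p,\\
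F^{U}=\epsilon^{-1}\hat F^U,\qquad \chi^{Y,Z}=\epsilon^{-2}\hat\chi^{Y,Z},\qquad F^{Y,Z}=\epsilon^{-3}\hat F^{Y,Z}.
\end{gathered} \tag{8}$$
Here $\hat B$ and $\hat C$ replace the scalars of $U$ and $Y$ as independent variables, while $z^a=Z^a|$ and $\chi^U$ are not rescaled. We show in Appendix A that the complete lagrangian is then smooth at $\epsilon=0$, with
$$\begin{aligned}
e^{-1}\mathcal L_\epsilon={}&e^{-1}\mathcal L\big|_{x=q^r=\chi^p=0}-|F|^2\,\Sigma+|\hat F^U|^2+|\hat F^Y|^2+|\hat F^Z|^2\\
&+\big(z^aF\bar F^a+\bar F\,\hat\chi^p\chi^{U^p}-\hat\chi^{Y^a}\hat\chi^{Z^a}+\text{c.c.}\big)+O(\epsilon),
\end{aligned} \tag{9}$$
where $\Sigma=4|\hat x|^2+\hat q^{\,2}+|\hat B|^2+|\hat C|^2$.

At $\epsilon=0$ the hatted fields and $\chi^U$ vanish by their equations of motion. The equation of $z^a$ gives $F^a=0$, and that of $F^a$ determines $z^a$. We thus recover (3) exactly, to all orders in the fermions.

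It remains to check ghosts and tachyons. The term $z^aF\bar F^a$ replaces $K_{I\bar J}$ in (4) by a hermitian matrix $\mathcal G_{I\bar J}$, which differs from it only in the entries
$$\mathcal G_{X\bar a}=K_{X\bar a}+\zeta_a,\qquad \zeta_a=e^{K/3}z^a, \tag{10}$$
and their conjugates. The auxiliary field equations are
$$\mathcal G_{I\bar J}F^I=-\bar\ell_{\bar J},\qquad\text{so that}\qquad V+3|m|^2=\mathcal G_{I\bar J}F^I\bar F^{\bar J}. \tag{11}$$
With $F^a=0$, the equations with $J\neq a$ are those of the constrained model. The equations with $J=a$ fix $\zeta_a$ uniquely, because $F\neq0$.

Define $w^i$ by $\kappa_{i\bar j}w^i=\mathcal G_{X\bar j}$ and complete the square:
$$\mathcal G_{I\bar J}v^I\bar v^{\bar J}=\kappa_{i\bar j}\,(v^i+w^iv^X)\,\overline{(v^j+w^jv^X)}+\Delta\,|v^X|^2 . \tag{12}$$
Thus $\mathcal G$ is positive exactly when $\Delta>0$. The matter components of (11) read $\kappa_{i\bar j}(F^i+w^iF)=-\bar\ell_{\bar j}$. Inserting $v^I=F^I$ in (12) therefore gives
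$$V-V_0=\Delta\,|F|^2 . \tag{13}$$

Suppose first that $V>V_0$. After eliminating $M$, the hermitian form multiplying the auxiliary fields of the parent is its Kähler metric. In the variables (8), this form tends on the valley to the direct sum of $\mathcal G$ and a positive multiple of the identity. The parent is therefore ghost-free for small $\epsilon$.

The heavy scalars enter the potential at $\epsilon=0$ only through $\zeta_a$ and through $\delta\mathcal G_{X\bar X}=-e^{K/3}\Sigma$. We expand $V=\mathcal G^{I\bar J}\ell_I\bar\ell_{\bar J}-3|m|^2$ to second order in these fields. The term linear in $\delta\zeta$ vanishes because $F^a=0$, leaving
$$\delta V=|F|^2\big(e^{K/3}\Sigma+\delta\zeta^\dagger\,\mathcal G^{-1}\delta\zeta\big), \tag{14}$$
which is positive definite. The heavy fermion mass matrix in (9) is invertible. The kinetic terms of all heavy fields are $O(\epsilon)$ in these variables, so their physical masses diverge. Together with the convergence proved in Appendix A, this establishes the origin for $V>V_0$.

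If (6) is saturated somewhere, replace $K$ by $K-\eta X\bar X$ with small $\eta>0$. This leaves $V_0$ unchanged and raises $V$ by $\eta|F|^2+O(\eta^2)$, so the construction applies. The constrained lagrangian is smooth in $\eta$, and a diagonal sequence with $\eta,\epsilon\to0$ gives the required parents.

Finally, if no auxiliary field is constrained, then $\mathcal G_{I\bar J}=K_{I\bar J}$ is positive and (13) gives $V>V_0$. This proves the expectation of [13] for constraints on propagating fields.

## 3 Constrained models in global supersymmetry

### 3.1 Removing an auxiliary field

Take $K=|X|^2+|H|^2$ and $W=fX+g(H)$, with the constraint $X\bar XD^2H=0$. In [7] this constraint comes from $|X|^2D^2H\bar D^2\bar H$ or from $\bar XD^\alpha HD_\alpha H$. In (7) it comes from the Kähler term $XZ\bar H+\text{c.c.}$

Keeping $z$ and eliminating the other heavy fields, we find at $\epsilon=0$
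$$V(H,z)=|f|^2+\frac{|g'-\bar zf|^2}{1-|z|^2},\qquad \det\mathcal G=1-|z|^2 . \tag{15}$$
At $z=0$ this is the usual potential. At $\bar z=g'/f$ the contribution of $F^H$ has disappeared. This point is a ghost-free minimum exactly when $|g'|<|f|$, which is the strict form of (6).

### 3.2 The orthogonal constraint

It is instructive to compare with the linear model of [9]. After the sgoldstino has been decoupled, which is the first step there, it is described up to normalization by
$$K=|X|^2+\big[2+c_1(X+\bar X)-c_2|X|^2\big](\mathrm{Im}\,\Phi)^2,\qquad X^2=0 .$$
Take $W=fX+g(\Phi)$, with $f$, $c_1$ and the coefficients of $g$ real. For $\phi=\varphi+ib$ the exact potential is
$$V=\frac{f^2}{\xi}+\frac{|g'(\phi)+ic_1bf/\xi|^2}{1-c_1^2b^2/\xi},\qquad \xi=1-c_2b^2 . \tag{16}$$
It is even in $b$, and for large $c_1,c_2$ it has a minimum at $b=0$. There $V=f^2+g'(\varphi)^2$, however large the coefficients are. The orthogonal model instead has $V=f^2$, so the auxiliary field has not been removed.

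The parent (7), with all three matter constraints imposed on $\Phi$, does give the orthogonal model wherever $|g'|<|f|$.

### 3.3 Models that violate the bound

The failure of (6) can also be seen directly in the constrained model. In flat superspace, undoing the transformation that sets $G=0$ turns (3) into
$$\chi^p=\frac{F^p}{F}G+\frac{i}{\bar F}\sigma^\mu\bar G\,\partial_\mu\phi^p+\dots,\qquad F^a=\frac{i}{\bar F}\bar G\bar\sigma^\mu\partial_\mu\chi^a+\dots \tag{17}$$
The dots contain more fermions, or bilinears with no derivative on a fermion. The constrained scalars consist only of such terms.

By (11), the coefficient of $F^a$ in the bosonic lagrangian is $-\bar\zeta_a\bar F$. The fermion kinetic terms on a scalar background therefore add up to
$$-i\,\mathcal G_{I\bar J}\,\bar\chi^{\bar J}\bar\sigma^\mu\partial_\mu\chi^I,\qquad \chi^X=G, \tag{18}$$
with $\chi^p$ given by (17).

If $V<V_0$, then (12) and (13) show that the polarization $\chi^i=-w^iG$ has a kinetic term of the wrong sign. This polarization is compatible with (17) on a suitable background. Indeed, for $G\propto(1,0)$ and gradients in the 1–2 plane,
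$$\sigma^\mu\bar G\,\partial_\mu\phi^p\propto G\,(\partial_1-i\partial_2)\phi^p .$$
The last factor can take any complex value, even if only one real scalar of $\Phi^p$ survives. Every global model that violates (6) thus has a fermionic ghost on some scalar background.

## 4 Constrained models in supergravity

### 4.1 One matter multiplet

The superfield $Y$ in (7) has a specific role in supergravity. The operator $XZ\bar\Phi$ alone would impose $\bar F^\Phi=\frac13M\bar\phi$. With $XZ(\bar\Phi-Y)$, the coefficient of $M$ is the heavy field $\bar C$, which vanishes in the limit. One obtains exactly $F^\Phi=0$, whether or not the fermion is also removed.

Consider the orthogonal models of [5],
$$K=X\bar X+h(\mathrm{Re}\,\Phi)(\mathrm{Im}\,\Phi)^2,\qquad W=f(\Phi)X+g(\Phi).$$
Here $V=|f|^2-3|g|^2$ and $V_0=2|g'|^2/h-3|g|^2$, so (6) becomes
$$h|f|^2\geq2|g'|^2 . \tag{19}$$
The sound speed of the longitudinal gravitino on a cosmological background is [11–13]
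$$c_s^2=1-\frac{4\big(|\dot\phi|^2|f|^2-|\dot g|^2\big)}{\big(|\dot\phi|^2+|f|^2\big)^2},\qquad |\dot\phi|^2=\kappa_{i\bar j}\dot\phi^i\dot{\bar\phi}^{\bar j}. \tag{20}$$
Thus (19) is precisely the condition $c_s\le1$ of [13]. Every causal single-field orthogonal model is therefore a limit of standard supergravities, and its causality bound expresses the positivity of their Kähler metric.

Models with constant $g$ satisfy (19) identically, although $c_s$ vanishes when $|\dot\phi|=|f|$. A vanishing sound speed is thus no obstruction to a two-derivative origin. This is consistent with the absence of unbounded gravitino production in unconstrained theories [12], because the limit is taken at fixed momentum.

### 4.2 Several matter multiplets

Let $K=\kappa+\xi X\bar X$ and $W=fX+g$, where $\kappa,\xi,f,g$ depend on the matter fields, and remove all the $F^i$. The criterion is
$$|f|^2\geq\xi\,\kappa^{i\bar j}D_ig\,D_{\bar j}\bar g . \tag{21}$$

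For orthogonal multiplets this is stronger than $c_s\leq1$, because a homogeneous velocity probes only real directions in field space. As an example, take
$$K=X\bar X+2(\mathrm{Im}\,\Phi^1)^2+2(\mathrm{Im}\,\Phi^2)^2,\qquad W=fX+g_0+\gamma\,(\Phi^1+i\Phi^2),$$
with real constants $f$ and $\gamma$. Then $|\dot g|^2=\gamma^2|\dot\phi|^2$, so (20) is subluminal on every cosmological background if $f^2\geq\gamma^2$. The criterion (21) instead requires $f^2\geq2\gamma^2$.

For $\gamma^2\le f^2<2\gamma^2$ the model passes the sound speed test but has no two-derivative origin. Its global limit has the ghost of Section 3.3.

## 5 Summary and prospects

We have shown that the single inequality $V\geq V_0$ decides whether a model of constrained chiral superfields descends from ghost-free two-derivative theories. When it holds, the higher-derivative operators of [7] can be replaced by the Kähler and superpotential couplings (7). The limit follows from solving the heavy field equations, and the nilpotency of $X$ is derived together with the other constraints.

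The result is classical and holds order by order in the derivative expansion. The parents are non-renormalizable sigma models whose metric is positive in a neighbourhood of the valley. Their curvature grows as $\epsilon\to0$, so loop effects at finite $\epsilon$ require a separate study. We have not treated constraints on vector or linear multiplets, and it would be interesting to find the corresponding criterion for them.

## A Existence of the limit

We first derive (9), working in the gauge $G=0$ and in the variables (8). The original functions $\Omega$ and $W$ are smooth, so they give the first term of (9) up to $O(\epsilon)$. The added operators give four kinds of terms.

*The operator $|X|^4$.* Its D-term is sesquilinear in the components $(x^2,0,2xF)$ of $X^2$ and their derivatives. It equals $4|x|^2|F|^2$ plus terms at least cubic in $x$. Its contribution is therefore $-4|\hat x|^2|F|^2+O(\epsilon^{13})$.

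*Other terms containing $x$ or its derivatives.* Each remaining operator has a coefficient no larger than $\epsilon^{-6}$ and is at most quadratic in $U,Y,Z$ and their conjugates. Only the components of these superfields are enlarged by (8), each by at most $\epsilon^{-3}$. All such terms are therefore $O(\epsilon^{13-6-6})=O(\epsilon)$.

*The operators containing $X$, evaluated at $x=0$.* Here $X=\Theta^2F$. For any function $P$ of the other chiral superfields and their conjugates,
$$[X\bar XP]_D=|F|^2P,\qquad [\bar XP]_D=\bar F\Big(P_JF^J-\tfrac12P_{JL}\chi^J\chi^L-\tfrac13\bar MP\Big). \tag{22}$$
The first identity gives the rest of $-|F|^2\Sigma$. The second gives
$$\begin{aligned}
\epsilon^{-1}[\bar X|B|^2]_D&=\epsilon^{-1}\bar F\big(\bar BF^p-BF^U+\chi^p\chi^U-\tfrac13\bar M|B|^2\big)=\bar F\hat\chi^p\chi^U+O(\epsilon),\\
[\bar X\bar ZC]_D&=\bar F\bar z\big(F^a-\tfrac13\bar MC\big)=\bar F\bar zF^a+O(\epsilon^3).
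\end{aligned}$$

*The operators without $X$.* These are bilinear in the components of $U,Y,Z$. In $\epsilon^2[|U|^2]_D$ and $\epsilon^6[|Y|^2+|Z|^2]_D$, only the squares of the auxiliary fields survive. In $\epsilon^4[YZ]_F$, the term $-\hat\chi^Y\hat\chi^Z$ survives. Its other terms contain at most one enlarged component and are $O(\epsilon)$. This proves (9).

We now integrate out the heavy fields, assuming $V>V_0$. The lowest component of $\Omega_\epsilon$ and its first spinor component tend to their values in the constrained model. Hence the elimination of the supergravity auxiliary fields and the passage to the Einstein frame are smooth at $\epsilon=0$, where they reduce to the same operations in that model. The matter auxiliary fields can also be eliminated smoothly, since $\mathcal G$ is invertible.

By (14), the heavy scalars have a non-degenerate minimum at $\epsilon=0$. On a compact region of $\mathcal N$, the implicit function theorem gives a valley that depends smoothly on $\epsilon$ and on the light scalars. Along it the heavy mass matrices remain invertible for small $\epsilon$.

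Next solve the heavy field equations order by order in the number of derivatives and light fermions, counting any external auxiliary fields as derivatives. Each step applies the inverse of one of these mass matrices to an expression fixed by the previous steps. The solution is thus unique, and all its coefficients are smooth in $\epsilon$ and in the light scalars. At $\epsilon=0$ it is the solution described below (9). Every coefficient of the effective lagrangian, and each of its derivatives, therefore differs from that of the constrained model by $O(\epsilon)$.

## B Necessity of the bound

We use the Cauchy–Schwarz inequality, in the spirit of [17, 12]. The point is to show that every quantity entering it can be read off from the effective lagrangian.

Consider first a parent containing only chiral multiplets. Let $A^I(\varphi)$ be its valley, $t_s=\partial A/\partial\varphi^s$ the tangent vectors, and $\lambda^k$ the light spin-1/2 fields. Define
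$$\langle v,v'\rangle=K_{I\bar J}v^I\bar v'^{\bar J},\qquad \ell(v)=\ell_Iv^I .$$
The metric is positive and $\|\ell\|^2=V+3|m|^2$, so every complex vector $v$ satisfies
$$|\ell(v)|^2\leq\big(V+3|m|^2\big)\langle v,v\rangle . \tag{23}$$

Assign order one to each derivative and each light fermion. Up to corrections of order two, the heavy field equations put the scalars on the valley and give
$$\chi^I=u^I_k\lambda^k+\rho^I\sigma^\mu\bar\psi_\mu . \tag{24}$$
Here $\rho$ lies along the heavy fermions, and the $u_k$ are orthogonal to the heavy fermions with respect to the mass matrix. Since the action is stationary, the corrections affect the effective lagrangian only from order four. Its terms of order at most three thus follow by substituting (24) into the standard lagrangian [15].

On gravitino configurations with $\sigma^\mu\bar\psi_\mu=0$ the vector $\rho$ drops out, and we can read off:

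- $V$ and $m$, from the potential and the gravitino mass term;
- $\mathrm{Re}\langle t_s,t_{s'}\rangle$ and $\langle u_k,u_l\rangle$, from the kinetic terms;
- $\langle u_k,t_s\rangle$, from the coupling $\partial_\nu\varphi^s\,\lambda^k\sigma^\mu\bar\sigma^\nu\psi_\mu$;
- the connection $\mathcal A_s=\mathrm{Im}(K_It^I_s)$, from the coupling $\varepsilon^{\mu\nu\rho\sigma}\partial_\mu\varphi^s\,\psi_\nu\sigma_\rho\bar\psi_\sigma$.

For a general gravitino, the coupling $\lambda^k\sigma^\mu\bar\psi_\mu$ also gives $\ell(u_k)$. It receives no contribution from $\rho$, by the orthogonality just stated. The remaining quantities follow by differentiation:
$$\ell(t_s)=(\partial_s+i\mathcal A_s)m,\qquad \partial_s\mathcal A_{s'}-\partial_{s'}\mathcal A_s=-2\,\mathrm{Im}\langle t_s,t_{s'}\rangle . \tag{25}$$
For $v=c^st_s+c^ku_k$ with complex coefficients, (23) is therefore an inequality among the effective couplings and their first derivatives. It survives the limit.

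In the constrained model the same identifications hold, with the metric $\kappa_{i\bar j}$ and the form $\ell_i$. Indeed, among the listed terms, setting $F^a=0$ changes only $V$. Since every multiplet keeps a propagating component, the vectors $t_s$ and $u_k$ span $\mathbb C^n$. Maximizing $|\ell(v)|^2/\langle v,v\rangle$ over this space gives
$$\kappa^{i\bar j}\ell_i\bar\ell_{\bar j}\le V+3|m|^2,$$
which is (6).

Finally, allow massive vector multiplets. At leading order the vectors are linear in $\partial_\mu\varphi^s$, with field strengths $\mathcal F^A_{ss'}\partial_\mu\varphi^s\partial_\nu\varphi^{s'}$, and $t_s$ becomes a gauge-covariant derivative. The inner product and $\ell$ extend over the gaugini, again with $\|\ell\|^2=V+3|m|^2$. The only change in (25) is an extra term in the curl of $\mathcal A$, proportional to $D_A\mathcal F^A_{ss'}$. The norm of the D-terms is bounded along the sequence, because $V+3|m|^2$ is. It thus suffices to show that $\mathcal F_{ss'}\to0$ in the norm given by the gauge kinetic matrix.

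Take flat spacetime and periodic scalar configurations depending on at most two spatial coordinates $\tau^1,\tau^2$. The bosonic four-derivative effective action is then
$$\int\Big(\tfrac12S^T\mathcal M^{-2}S-\tfrac14\|\mathcal F_{\mu\nu}\|^2\Big), \tag{26}$$
where $\mathcal M^2>0$ is the heavy scalar mass matrix. The source $S$ is linear in $\Box\varphi^s$ and $\partial\varphi^s\!\cdot\partial\varphi^{s'}$. The constrained model has no such terms, so (26) tends to zero.

Evaluate (26) on $\varphi=\varphi_0+v\sin\tau^1$, for arbitrary small $v$, and integrate over $\varphi_0$. Only the first term contributes, so the coefficients of $\mathcal M^{-1}S$ tend to zero locally in $L^2$. Repeating this with $\varphi=\varphi_0+v\sin\tau^1+v'\sin\tau^2$ shows the same for $\mathcal F_{ss'}$. Along a subsequence the extra term therefore tends to zero almost everywhere. Hence (6) holds almost everywhere, and by continuity on all of $\mathcal N$.
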